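\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\height}{\mathsf h}
\newcommand{\vnum}{\mathsf v}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\caseheading}[2]{%
 \par\addvspace{0.5\baselineskip}%
 \noindent\textit{Case~#1. #2.}\enspace\ignorespaces}
\newcommand{\stepheading}[1]{%
 \par\addvspace{0.5\baselineskip}%
 \noindent\textit{#1.}\enspace\ignorespaces}

\title{The zero-sum constant $s_1(n)$ and its inverse problem for every modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
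\keywords{Zero-sum sequences, inverse zero-sum problems, Erd\H{o}s--Ginzburg--Ziv theorem, subsequence sums}

\begin{document}

\begin{abstract}
Let $n\ge3$, and let $s_1(n)$ be the least $l$ such that any $l$ integers not divisible by $n$ include $n$ terms whose sum is divisible by $n$ but not by $n^2$. Sun conjectured that $s_1(n)=2n+1$, and Lin proved this for prime $n$. We prove the conjecture for every $n$ and determine all sequences of length $2n$ or $2n-1$ that have no such subsequence. The classification holds for an arbitrary subgroup of index $n$ in an arbitrary abelian group. It also implies a second conjecture of Sun, that $2n-1$ integers suffice if the subsequence may have length $n$ or $n+1$.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} states that any $2n-1$ integers include $n$ whose sum is a multiple of $n$. It says nothing about which multiples occur. For a prime $p$, Gao, Hui, Jiang, Li and Wang asked how many integers coprime to $p$ force a $p$-term sum that is divisible by $p$ but not by $p^2$ (see \cite{GJLLY,Sun}). This number is denoted by $\mathsf s_p^*$, and Gao, Jiang, Lei, Lin and Yang \cite{GJLLY} proved that it is at most $3p-2$ for odd $p$. Sun \cite{Sun} extended the question to all moduli.

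\par\medskip
\noindent\textbf{Definition.}
For $n\ge2$, let $s_1(n)$ be the least $l$ such that any $l$ integers not divisible by $n$ include $n$ terms whose sum is divisible by $n$ but not by $n^2$. The constant $t_1(n)$ is defined in the same way for integers coprime to $n$.

\medskip
Both constants equal $\mathsf s_p^*$ when $n=p$ is prime. Sun proved that $s_1(n)\ge2n+1$ for $n\ge3$, that $s_1(n)\le4n-3$ for $n\ge4$, and that $t_1(n)=2n-1$ for even $n$. He conjectured that $s_1(n)=2n+1$ for all $n\ge3$ \cite[Conjecture~1.2]{Sun}, and he verified this for sequences with $n$ terms in one residue class. Lin \cite{Lin} proved the conjecture for prime $n$ and found the extremal sequences of length $2p$. Lin's proof uses the Cauchy--Davenport theorem, Vosper's theorem and polynomial interpolation, and so depends on the modulus being prime. For composite $n$ we know of no earlier general bound below $4n-3$.

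Several neighbouring problems have been studied. If any length up to $n$ is allowed, the corresponding constant is $2n-1$ \cite{Sun}, and Gao, Jiang and Mu \cite{GJM} treated this version with other moduli in place of $n^2$. Sun conjectured that the two lengths $n$ and $n+1$ already suffice for $2n-1$ terms \cite[Conjecture~1.1(i)]{Sun}. His conjectured value for the two-dimensional analogue of $s_1(n)$ was disproved by Li, Ling, Sun and Zhu \cite{LLSZ}.

We work in a more general setting. Let $G$ be an abelian group, let $H$ be a subgroup of finite index $n\ge2$, and let $c\in H$. Write $\pi\colon G\to\ov G=G/H$ for the quotient map, and denote images of elements and sequences by a bar. A sequence $T$ has length $|T|$ and sum $\sigma(T)$. We call a sequence $S$ over $G$ \emph{exceptional} if it satisfies the following two conditions.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item Every subsequence $T$ of $S$ with $|T|=n$ and $\sigma(T)\in H$ has $\sigma(T)=c$.
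\item We have $na\ne c$ for every $a$ that occurs at least twice in $S$.
\end{enumerate}
The problem above is the case $G=\Z/n^2\Z$, $H=nG$, $c=0$. There (E2) holds whenever no term is divisible by $n$.

\begin{theorem}\label{thm:main}
Let $S$ be a sequence over $G$ with $|S|\ge2n$ that satisfies \textup{(E2)}. Then $S$ is exceptional if and only if $|S|=2n$ and $S$ has one of the following forms.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S=AB$, where $\ov A=\alpha^n$, $\ov B=\beta^n$, $\ord(\alpha-\beta)=n$ and $\sigma(A)=\sigma(B)=c$.
\item $S=a^{n-1}b^{n-1}xy$, where $\ord(\ov a-\ov b)=n$ and, for some integer $i$ with $1\le i\le n-2$,
\[
 x=c-ia-(n-1-i)b,\qquad y=c-(n-1-i)a-ib.
\]
\item $n\ge4$ is even and $S=a^{n-1}b^{n-1}xy$, where $\ord(\ov a-\ov b)=n/2$ and
\[
 \ov x-\ov a\notin\langle\ov a-\ov b\rangle,\qquad x+y=a+b,\qquad \tfrac n2(a+b)=c.
\]
\item $n\ge4$ is even and $S=a^i(a+u)^{n-i}b^j(b+u)^{n-j}$, where $i$ and $j$ are odd and
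\[
 u\notin H,\qquad 2u=0,\qquad \ov G=\langle\ov a-\ov b,\ov u\rangle,\qquad c-\tfrac n2(a+b)\in\{0,u\}.
\]
\end{enumerate}
\end{theorem}

For $G=\Z/p^2\Z$ and a sequence of $2p$ units, with $p$ an odd prime, this is Lin's theorem. Forms (iii) and (iv) have no counterpart there. Form (iv) requires an element of order two outside $H$, so it does not occur for $G=\Z/n^2\Z$ and $H=nG$. Condition (E2) cannot be omitted, as the sequence $(-1)^{n-1}0^21^{n-1}$ shows for $G=\Z$, $H=n\Z$ and $c=0$.

\begin{corollary}\label{cor:direct}
We have $s_1(n)=2n+1$ for every $n\ge3$, and $t_1(n)=2n+1$ for every odd $n\ge3$. If $n$ is a power of an odd prime $p$, then any $2n+1$ integers coprime to $n$ include $n$ terms whose sum is divisible by $n$ but not by $pn$, and $2n+1$ cannot be lowered.
\end{corollary}

Since (E2) concerns only repeated terms, the theorem also reaches length $2n-1$, the threshold of the Erd\H{o}s--Ginzburg--Ziv theorem. This settles the second conjecture of Sun mentioned above.

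\begin{corollary}\label{cor:shorter}
Let $|S|=2n-1$, and suppose that $na\ne c$ for every term $a$ of $S$. Then $S$ is exceptional if and only if adjoining the term $2c-\sigma(S)$ gives one of the forms \textup{(i)--(iv)}.
\end{corollary}

\begin{corollary}\label{cor:two-lengths}
Let $n\ge2$. Any $2n-1$ integers not divisible by $n$ include $n$ or $n+1$ terms whose sum is divisible by $n$ but not by $n^2$.
\end{corollary}

The proof of Theorem~\ref{thm:main} is by induction on $n$. As in \cite{Lin}, we first treat two distinct terms with the same image, and then a value of multiplicity $n-1$. We also take from \cite{Lin} the comparison of two subsequences through a common completion, and the idea of replacing terms by copies of another value. The new step is a compression. If $t$ terms have the same sum as $t$ copies of a value $z$ present in the sequence, then replacing them by those copies creates no new $n$-term sum. When no compression is possible, no such relation modulo $H$ has a common completion, which is a condition on $\ov S$ alone. The theorems of Kneser and of DeVos, Goddyn and Mohar then show that these relations must be long. On the other hand, the theorems of Kemperman--Scherk and Savchev--Chen produce a short one unless some value has multiplicity $n-1$.

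\section{Notation and preliminaries}

\subsection{Sequences and their images}

For integers $a,b$, let $[a,b]=\{i\in\Z:a\le i\le b\}$. Sequences are finite and unordered, and they are written multiplicatively. We write $T\mid S$ when $T$ is a subsequence of $S$, and $ST^{-1}$ for what remains after $T$ is deleted. We also use the following notation.
\begin{itemize}[leftmargin=*,nosep]
\item $\vnum_x(S)$ is the multiplicity of $x$ in $S$, and $\vnum_Q(S)$ is the number of terms in a set $Q$.
\item $\supp(S)$ is the set of values of $S$, and $\height(S)$ is the largest multiplicity.
\item $\Sigma_j(S)$ is the set of sums of $j$-term subsequences, and $\Sigma(S)=\bigcup_{j\ge1}\Sigma_j(S)$.
\end{itemize}
A value is \emph{repeated} if its multiplicity is at least two.

Every subsequence of an exceptional sequence is exceptional. An exceptional sequence has $\height(S)\le n-1$, since $a^n\mid S$ would give $na=c$. Adding $g$ to all terms and replacing $c$ by $c+ng$ preserves (E1), (E2) and each of the four forms. We may therefore translate freely.

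\begin{lemma}\label{lem:forms}
A sequence $S$ of one of the forms \textup{(i)--(iv)} satisfies \textup{(E1)} and has $\sigma(S)=2c$.
\end{lemma}

\begin{proof}
The value of $\sigma(S)$ is immediate in each case. Let $T\mid S$ with $|T|=n$ and $\sigma(T)\in H$. In form (i), $T$ is $A$ or $B$. In forms (ii) and (iii), replacing $T$ by its complement if necessary, we may assume that the position of $y$ is not used. In form (ii) the only possibility is then $T=xa^ib^{n-1-i}$, and in form (iii) it is $T=a^{n/2}b^{n/2}$. Both have sum $c$.

In form (iv), reduction modulo $\langle\ov u\rangle$ shows that $T$ has $0$, $n/2$ or $n$ terms in $\{a,a+u\}$. The first and last cases give $\sigma(\ov T)=\ov u\ne0$. In the middle case $\sigma(T)\in\{c,c+u\}\cap H=\{c\}$.
\end{proof}

\subsection{Sumset bounds and long zero-sum sequences}

In this subsection $\Gamma$ is a finite abelian group. The stabilizer of $X\subseteq\Gamma$ is the subgroup $\{g:g+X=X\}$.

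\begin{lemma}[{\cite{Kneser,DGM}}]\label{lem:kneser}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $X,Y\subseteq\Gamma$ are nonempty and $X+Y$ has trivial stabilizer, then $|X+Y|\ge|X|+|Y|-1$.
\item Let $T$ be a sequence over $\Gamma$, let $1\le j\le|T|$, and let $K$ be the stabilizer of $\Sigma_j(T)$. Then
\[
 |\Sigma_j(T)|\ge|K|\Bigl(1-j+\sum_{Q\in\Gamma/K}\min\{j,\vnum_Q(T)\}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite{Kemperman,Scherk}}]\label{lem:scherk}
Let $X,Y\subseteq\Gamma$ both contain $0$. If $x=y=0$ is the only solution of $x+y=0$ with $x\in X$ and $y\in Y$, then $|X+Y|\ge|X|+|Y|-1$.
\end{lemma}

Suppose that a sequence $T$ over $\Gamma$ has no zero-sum subsequence with length in $[1,\ell]$. Adding the sets $\{0\}\cup\{x:\vnum_x(T)\ge i\}$ for $i\in[1,\ell]$ one at a time, we obtain the well-known consequence
\begin{equation}\label{eq:scherk}
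 \sum_{x\in\Gamma}\min\{\vnum_x(T),\ell\}\le|\Gamma|-1.
\end{equation}

\begin{lemma}[{\cite{EGZ,YP,BD}}]\label{lem:egz}
Let $|\Gamma|=q\ge2$, and let $T$ be a sequence over $\Gamma$ with no zero-sum subsequence of length $q$. Then $|T|\le2q-2$. If $|T|=2q-2$, then $T=\alpha^{q-1}\beta^{q-1}$ with $\ord(\alpha-\beta)=q$.
\end{lemma}

A noncyclic abelian group of order $n$ has Davenport constant at most $n/2+1$ \cite{OW}. Combined with the structure theorem of Savchev and Chen for cyclic groups (see also Yuan \cite{Yuan}), this gives the following statement.

\begin{lemma}[{\cite{SC}}]\label{lem:sc}
Let $|\Gamma|=n$, and let $V$ be a sequence over $\Gamma$ of length $l>n/2+1$ with no nonempty proper zero-sum subsequence. Then $\Gamma$ has a generator $\gamma$ such that $V=(s_1\gamma)\cdots(s_l\gamma)$ for positive integers $s_i$ with $\sum s_i\le n$.
\end{lemma}

We call the $s_i$ \emph{coefficients}. If positive integers $s_1\le\dots\le s_l$ have sum $N$, then the number of them equal to $1$ is
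\begin{equation}\label{eq:ones}
 2l-N+\sum_{s_i\ge2}(s_i-2).
\end{equation}
If $N<2l$, then every integer in $[0,N]$ is a subsum. Indeed, otherwise $s_{i+1}\ge s_1+\dots+s_i+2$ for some $i\in[0,l-1]$, and then $N\ge i+(l-i)(i+2)\ge2l$.

\section{Noninjectivity and large multiplicities}

From now until the proof of Theorem~\ref{thm:main} is complete, we assume that the theorem holds for all subgroups of index smaller than $n$.

\subsection{Terms in a single coset}

We first bound the number of terms in a coset. The argument with $k+1$ disjoint blocks extends the one with three blocks that Sun used for $t_1(n)$ with $n$ even.

\begin{proposition}\label{prop:coset}
Let $S$ be exceptional. Let $K$ be a subgroup of $\ov G$ of order $q$ and index $k\ge2$, and let $Q$ be a coset of $K$. Then $\vnum_Q(\ov S)\le n+2q-2$. If $q\ge2$ and equality holds, then the terms of $S$ with image in $Q$ form a sequence
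\[
 a^{(i+1)q-1}b^{(k-i+1)q-1},\qquad 1\le i\le k-1,\quad \ord(\ov a-\ov b)=q,\quad c=iqa+(k-i)qb.
\]
\end{proposition}

\begin{proof}
After deleting terms and translating, we may assume that $\ov S$ is a sequence over $K$ and that $|S|\ge n+2q-2=(k+2)q-2$. A \emph{block} is a $q$-term subsequence with sum in $H$.

Suppose that $S$ has disjoint blocks $Z_0,\dots,Z_k$. Any $k$ of them have total sum $c$, so they all have the same sum $c_0$, and $kc_0=c$. Hence every block of $S_0=S(Z_2\cdots Z_k)^{-1}$ has sum $c_0$. We claim that $qa=c_0$ for some repeated value $a$. For $q=1$ this is clear. For $q=2$ we may choose the numbering so that the four terms of $Z_0Z_1$ have the same image. Any two of them then have sum $c_0$, so they are equal. For $q\ge3$ we have $|S_0|\ge3q-2>2q$, and the claim follows from the induction hypothesis for $H\le\pi^{-1}(K)$. The claim gives $na=c$, contrary to (E2).

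Thus $S$ does not have $k+1$ disjoint blocks. By Lemma~\ref{lem:egz}, or trivially if $q=1$, it follows that $|S|=(k+2)q-2$.

Let $q\ge2$. By the same lemma, $S=Z_1\cdots Z_kF$ with blocks $Z_j$ and $\ov F=\alpha^{q-1}\beta^{q-1}$, where $\ord(\alpha-\beta)=q$. Suppose that some block, say $Z_1$, has a term $y$ with $\ov y\notin\{\alpha,\beta\}$. Then $yF$ contains a block $Z_1'$ with image $\ov y\alpha^l\beta^{q-1-l}$ for some $l\in[1,q-2]$. The sequence $F'=Z_1F(Z_1')^{-1}$ has no block, and its image contains both $\alpha$ and $\beta$. So $\ov{F'}=\alpha^{q-1}\beta^{q-1}$. The image of $Z_1F=Z_1'F'$ now contains $\alpha^q\beta^q$, which gives $k+1$ disjoint blocks, a contradiction.

Hence each $\ov{Z_j}$ is $\alpha^q$ or $\beta^q$. Let $i$ be the number of the first kind. If $Z_1\cdots Z_k$ has a term with image $\alpha$, then exchanging terms with $F$ and using (E1) shows that all terms with image $\alpha$ are equal. The same holds for $\beta$. Since $\height(S)\le n-1$, we get $1\le i\le k-1$, and $S$ has the stated form.
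\end{proof}

\begin{proposition}\label{prop:collision}
Let $S$ be exceptional of length $2n$. If $\pi$ is not injective on $\supp(S)$, then $S$ has form \textup{(i)} or \textup{(iii)}.
\end{proposition}

\begin{proof}
Let $x\ne y$ be terms with $\ov x=\ov y$, and put $F=S(xy)^{-1}$. By (E1), $-\ov x\notin\Sigma_{n-1}(\ov F)$. So the stabilizer $K$ of this set has index $d\ge2$. Put $q=|K|$. Lemma~\ref{lem:kneser}(b) gives
\[
 \sum_{Q\in\ov G/K}\min\{n-1,\vnum_Q(\ov F)\}\le n+d-3<|F|.
\]
Hence one coset $Q$ contains all but at most $d-2$ terms of $\ov F$. By Proposition~\ref{prop:coset},
\[
 2n-d\le\vnum_Q(\ov F)\le\vnum_Q(\ov S)\le n+2q-2.
\]
This says that $(q-1)(d-2)\le0$. So $q=1$ or $d=2$, equality holds throughout, and $\ov x\notin Q$.

\caseheading{1}{$q\ge2$}
Here $d=2$, and Proposition~\ref{prop:coset} gives $F=a^{n-1}b^{n-1}$ with $\ord(\ov a-\ov b)=q$ and $c=q(a+b)$. There is $l\in[0,q-1]$ such that $xya^lb^{n-2-l}$ has sum in $H$. If $l\le q-2$, the same is true with $l+q$ in place of $l$. Then $qa=qb$ and $na=c$, contrary to (E2). So $l=q-1$, which gives $x+y=a+b$. This is form (iii).

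\caseheading{2}{$q=1$}
Here $S$ has a subsequence $A$ with $\ov A=\alpha^n$, and $A$ has two distinct terms because $\height(S)<n$. Repeat the argument with these two terms. Either we obtain form (iii), or $S=AB$ with $\ov B=\beta^n$ and $\beta\ne\alpha$. In the latter case $\sigma(A)=\sigma(B)=c$. If $l=\ord(\alpha-\beta)<n$, then any $l$ terms of $A$ and any $n-l$ terms of $B$ have total sum $c$, which forces the terms of $A$ to be equal. So $l=n$, and $S$ has form (i).
\end{proof}

It remains to study sequences $S$ such that
\begin{equation}\label{eq:standing}
 S\text{ is exceptional},\qquad |S|=2n,\qquad \pi\text{ is injective on }\supp(S).
\end{equation}
For these, $2n\le n\,\height(S)\le n(n-1)$, so $\height(S)\ge2$ and $n\ge3$.

\subsection{Maximum multiplicity \texorpdfstring{$n-1$}{n-1}}

The construction of $A$ in the next proof and the use of Lemma~\ref{lem:sc} in Case~1 follow Lin's treatment of the prime case \cite[Section~3.1]{Lin}.

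\begin{proposition}\label{prop:base}
If $S$ satisfies \eqref{eq:standing} and $\height(S)=n-1$, then $S$ has form \textup{(ii)}, \textup{(iii)} or \textup{(iv)}.
\end{proposition}

\begin{proof}
Translate so that $S=0^{n-1}R$. Then $c\ne0$, $|R|=n+1$, and no term of $R$ lies in $H$. By (E1), every nonempty proper subsequence of $R$ with sum in $H$ has sum $c$. Put $A=R$ if $\sigma(R)\in H$. Otherwise let $A$ be $R$ with the term $2c-\sigma(R)$ adjoined. Write $|A|=n+\varepsilon$ with $\varepsilon\in\{1,2\}$. Then $\sigma(A)\in H$, and no term of $A$ lies in $H$.

A \emph{factor} is a nonempty proper subsequence of $A$ with sum in $H$. Factors exist because $|A|>n$, and the complement of a factor is a factor. Every factor has sum $c$. Indeed, if $\varepsilon=2$, then $\sigma(A)=2c$ and either the factor or its complement is a proper subsequence of $R$. Since $c\ne2c$, the image of a factor is a minimal zero-sum sequence.

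Let $U$ be a shortest factor, and put $r=|U|\ge2$ and $V=AU^{-1}$.

\caseheading{1}{$|V|>n/2+1$}
By Lemma~\ref{lem:sc}, the terms of $\ov V$ have coefficients with sum $n$ relative to some generator. By \eqref{eq:ones}, at least three coefficients equal $1$. All the corresponding terms, except possibly the adjoined one, have the same value $g$, and $g$ is repeated in $S$. Thus $ng\ne c=\sigma(V)$. So $V$ has a term $w$, with coefficient $s$, such that $w\ne sg$. By \eqref{eq:ones} again, $wg^s\mid V$.

The sequence $V_0=V(wg^s)^{-1}$ has coefficient sum $n-2s<2|V_0|$, so its coefficient subsums fill $[0,n-2s]$. Suppose that $D\mid U$ has $\sigma(\ov D)=-j\ov g$ with $j\in[s,n-s]$. Choose $W\mid V_0$ with coefficient sum $j-s$. Then $DWw$ and $DWg^s$ are factors, and so $w=sg$, which is false. Therefore
\begin{equation}\label{eq:gap}
 j\ov g\notin\Sigma(\ov U)\qquad\text{for all }j\in[s,n-s].
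\end{equation}
Thus every term of $\ov U$ has the form $\pm j\ov g$ with $j\in[1,s-1]$. We also have $s-1\le n-|V|=r-\varepsilon$.

Suppose that every term $u$ of $U$ has $\ov u=j\ov g$ with $j\in[1,s-1]$. Then $Uu^{-1}g^j$ is a factor, so $u=jg$. Choose a minimal $D\mid U$ for which the sum $e$ of these integers $j$ is at least $s$. Then $s\le e\le2s-2<n$, so $e>n-s$ by \eqref{eq:gap}. Now $Dg^{n-e}$ is a factor with sum $ng$, a contradiction.

Hence some term $u$ of $U$ has $\ov u=-j\ov g$ with $j\in[1,s-1]$. Since $ug^j$ is a factor, $r-1\le j\le s-1\le r-\varepsilon$. It follows that
\[
 \varepsilon=1,\qquad j=r-1,\qquad s=r,\qquad V=g^{n-r}w.
\]
Now $ug^{r-1}$ is another shortest factor, with complement $V'=g^{n-2r+1}wUu^{-1}$. By what we have just proved, all terms of $V'$ but one are equal. Since $n-2r+1\ge2$ and $w\ne g$, we get $Uu^{-1}=g^{r-1}$. Thus $R=g^{n-1}uw$ with $u=c-(r-1)g$ and $w=c-(n-r)g$. This is form (ii).

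\caseheading{2}{$|V|\le n/2+1$}
Since $r\le|V|=n+\varepsilon-r$, the pair $(n,\varepsilon)$ is one of
\[
 (2r,1),\qquad(2r-1,1),\qquad(2r-2,2).
\]
Let $\gamma$ have the largest multiplicity $v$ in $\ov A$. By \eqref{eq:scherk} with $\ell=r-1$, we have $v\ge r$. The choice of $r$ then gives $\ord(\gamma)\ge r$. So either $\ord(\gamma)=n$, or $n=2r$ and $\ord(\gamma)=r$.

All terms of $A$ with image $\gamma$ have the same value $g$. This needs proof only if $\varepsilon=2$. In that case $|U|=|V|=r<n=\ord(\gamma)$, so $U$ and $V$ both contain terms with image $\gamma$, and exchanging them shows that they are equal. Since $r\ge3$ when $\varepsilon=2$, the value $g$ is always repeated in $S$. Hence $ng\ne c$ and $v\le n-1$. Write $A=g^vT$, so that $|T|\ge2$.

If $n=2r$ and $v=r$, then \eqref{eq:scherk} shows that a second value has multiplicity $r$, so $A=g^r(g')^rw$. The elements $\ov g$ and $\ov{g'}$ cannot both have order $n$, since this would give $\ov w=0$. So in this situation we may choose $g$ with $\ord(\ov g)=r$. Two cases remain.

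\caseheading{2.1}{$n=2r$ and $\ord(\ov g)=r$}
Here $A=R$ and $c=rg$. A term $x$ with $\ov x=j\ov g$ and $2\le j<r$ would give the factor $xg^{r-j}$, which is too short. So all terms of $\ov T$ lie outside the subgroup $\langle\ov g\rangle$ of index two, and $|T|$ is even. For any two terms $x,y$ of $T$, write $\ov x+\ov y=j\ov g$ with $j\in[1,r]$. The factor $xyg^{r-j}$ shows that $j\le2$ and $x+y=jg$.

Split $T$ into pairs in any way, and let $f$ be the number of pairs with sum $g$. Then $0=\sigma(\ov R)=(n+1-f)\ov g$ and $f\le|T|/2\le r$. Hence $f=1$ for every splitting. Fix two terms $x,y$ with $x+y=g$. If $T=xy$, we have form (iii).

Otherwise let $w,w'$ be any two further terms of $T$. Then $w+w'=2g$, and exactly one of $x+w$ and $y+w'$ equals $g$. By symmetry suppose that $x+w=g$, so that $w=y$. Also one of $x+w'$ and $y+w=2y$ equals $g$. If $2y=g$, then $ny=c$, which contradicts (E2) because $y$ is repeated. So $w'=y$ and $2y=2g$. This shows that any two further terms are equal to each other and to one of $x,y$. We may thus assume that $T=xy^{|T|-1}$. Put $u=y-g$. Then $2u=0$, $x=u$, and $S=0^{n-1}ug^v(g+u)^{n-v}$ with $v$ odd. This is form (iv).

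\caseheading{2.2}{$\ord(\ov g)=n$ and $v\ge\max\{r,n-r+1\}$}
List the terms of $T$ as $x_1,x_2,\dots$, where $\ov{x_i}=s_i\ov g$ and $n>s_1\ge s_2\ge\dots\ge2$. We have $s_1\le n-r+1$, since otherwise the factor $x_1g^{n-s_1}$ is too short. The integer $v+\sum s_i$ is a multiple of $n$ greater than $n$, so $\sum s_i\ge2n-v>n$. Let $j$ be the largest index with $e=s_1+\dots+s_j\le n$. Then $n-e<s_{j+1}\le v$, so $Z=x_1\cdots x_jg^{n-e}$ is a factor. The inequality $|Z|\ge r$ gives $\sum_{i\le j}(s_i-1)\le n-r$.

If $j\ge2$, then for every $i\le j$ we have
\[
 n-e+s_i\le s_{j+1}+s_i-1\le s_1+s_2-1\le n-r+1\le v.
\]
So $Zx_i^{-1}g^{s_i}$ is a factor, and $x_i=s_ig$. This gives $c=\sigma(Z)=ng$, a contradiction.

Hence $s_1+s_2\ge n+1$. This forces $n\in\{2r-1,2r\}$, $\varepsilon=1$ and $s_1=n-r+1$. A coefficient $s_i\le r-1$ would give the factor $x_1x_ig^{r-1-s_i}$, which is too short. So all $s_i$ lie in $[r,n-r+1]$.

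If $|T|=2$, then $v=n-1$ and $s_1+s_2=n+1$. The factors $x_1g^{n-s_1}$ and $x_2g^{n-s_2}$ then show that $S$ has form (ii). If $n=2r-1$, then all $s_i$ equal $r$, and $0=2\sigma(\ov R)=(2n+2-|T|)\ov g$. So $|T|=2$ in this case.

Finally let $n=2r$ and $|T|\ge3$, and let $f$ be the number of $s_i$ equal to $r$. Then $f<|T|\le r$, and $2r$ divides $v+\sum s_i=n+1-f+r|T|$. So $f=1$, $|T|$ is even, and $r\ge4$. Thus $T=uy^{|T|-1}$ with $\ov u=r\ov g$ and $\ov y=(r+1)\ov g$. The factors $ug^r$, $yg^{r-1}$ and $y^3g^{r-3}$ give $c=u+rg$, $y=g+u$ and $2u=0$. Since $v$ is odd, $S$ has form (iv).
\end{proof}

\section{Compression and short relations}

In this section and the next, $S$ satisfies \eqref{eq:standing}, and we write $h=\height(S)=n-m$.

A \emph{relation} of length $t\ge1$ with centre $z$ is a pair $(z,B)$ such that
\[
 z^tB\mid S,\qquad |B|=t,\qquad z\notin\supp(B),\qquad \sigma(\ov B)=t\ov z.
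\]
Injectivity gives $t\ge2$. The relation is \emph{strict} if $t<\vnum_z(S)$, and it is \emph{exact} if $\sigma(B)=tz$ in $G$. For an exact relation we call $SB^{-1}z^t$ a \emph{compression} of $S$. We say that $S$ is \emph{reduced} if it has no exact relation.

\begin{lemma}\label{lem:compression}
Every compression of $S$ satisfies \eqref{eq:standing}. Moreover, $S$ can be made reduced by finitely many compressions.
\end{lemma}

\begin{proof}
Let $S'=SB^{-1}z^t$ be a compression. Its values are values of $S$, and its repeated values are repeated in $S$. A subsequence of $S'$ that is not a subsequence of $S$ contains $z^t$. Replacing $z^t$ by $B$ turns it into a subsequence of $S$ with the same length and sum. So $S'$ is exceptional.

Fix $\Omega=\supp(S)$, and put $\Phi(T)=\sum_{x\in\Omega}2^{-\vnum_x(T)}$. Among the finitely many sequences obtainable from $S$ by compressions, including $S$ itself, choose $T$ with $\Phi(T)$ maximal. Suppose that $T$ has an exact relation $(z,B)$ of length $t$. Apply this compression repeatedly until we reach a sequence $T'$ with $B\nmid T'$. Some $y\in\supp(B)$ then has
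\[
 \vnum_y(T')<\vnum_y(B)\le t\le\vnum_z(T).
\]
In passing from $T$ to $T'$, the summand of $\Phi$ at $y$ increases by at least $2^{-\vnum_y(T')-1}\ge2^{-\vnum_z(T)}$. The summand at $z$ decreases by less than $2^{-\vnum_z(T)}$, and no other summand decreases. So $\Phi(T')>\Phi(T)$, a contradiction.
\end{proof}

If $W\mid S(z^tB)^{-1}$ has length $n-t$ and $\sigma(\ov W)=-t\ov z$, then (E1) applied to $z^tW$ and $BW$ shows that $(z,B)$ is exact. Thus every relation $(z,B)$ of length $t$ in a reduced sequence satisfies
\begin{equation}\label{eq:no-completion}
 -t\ov z\notin\Sigma_{n-t}\bigl(\ov{S(z^tB)^{-1}}\bigr).
\end{equation}

\begin{lemma}\label{lem:long}
If $S$ is reduced, then the length $t$ of every strict relation satisfies $2t\ge m+2$.
\end{lemma}

\begin{proof}
Suppose not. Choose a strict relation $(z,B)$ with $t$ minimal and, subject to this, with $\vnum_z(S)$ maximal. Then
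\[
 2\le t<h\le n-2t+1.
\]
Put $k=n-t$ and $F=\ov{S(z^tB)^{-1}}$, so that $|F|=2k$.

Let $Q$ be a coset of a subgroup of $\ov G$ of order $q$, and let $a$ be a term with $\ov a\in Q$. We apply \eqref{eq:scherk} to the differences $\ov x-\ov a$, where $x\ne a$ runs over the terms with image in $Q$. By the minimality of $t$,
\begin{equation}\label{eq:local}
 \sum_{x\ne a,\ \ov x\in Q}\min\{\vnum_x(S),\ell\}\le q-1\qquad\text{whenever }1\le\ell<\min\{t,\vnum_a(S)\}.
\end{equation}

\stepheading{Splitting $F$}
We find a decomposition $F=F_1F_2$ and integers $j_1\ge j_2\ge1$ such that the multiplicities of each value in $F_1$ and $F_2$ differ by at most one, and
\begin{equation}\label{eq:split}
\begin{gathered}
 \height(F_i)\le j_i,\qquad |F_1|-|F_2|=2(j_1-j_2),\\
 2j_2\ge n-2t,\qquad j_1+j_2\le n-2t+1.
\end{gathered}
\end{equation}
The number of values with odd multiplicity in $F$ is even, say $2f$. If $n$ is odd or $\height(F)\le n-2t$, take $j_1=j_2=\lceil(n-2t)/2\rceil$. Halve all multiplicities, rounding up in $F_1$ for exactly $f$ of the odd ones.

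Otherwise $n$ is even and $\height(F)=h=n-2t+1$ is odd. Suppose that three values have multiplicity $h$ in $F$. Then $3h\le2k$, that is, $n\le4t-3$. None of the three occurs in $\ov{z^tB}$. Apply \eqref{eq:local} with $Q=\ov G$, $\ell=t-1$, and $\ov a$ one of the three values. The other two values, the value $z$ and the terms of $B$ together contribute at least $4(t-1)$. Hence $n=4t-3$, which is odd, a contradiction. So at most two values have multiplicity $h$ in $F$. Take $j_1=(h+1)/2$ and $j_2=(h-1)/2$. Round up in $F_1$ for exactly $f+1$ of the odd multiplicities, including those equal to $h$.

It follows from \eqref{eq:split} that $|F_1|-j_1=k-j_2$ and $|F_2|-j_2=k-j_1$. Put
\[
 Y=\Sigma_{j_1}(F_1)+\Sigma_{k-j_1}(F_2)=\sigma(F_2)+\Sigma_{j_1}(F_1)-\Sigma_{j_2}(F_2)\subseteq\Sigma_k(F).
\]
By \eqref{eq:no-completion}, $Y\ne\ov G$. Let $K$ be the stabilizer of $Y$, with order $q$ and index $d\ge2$. Set
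\[
 e_i=\sum_{Q\in\ov G/K}\min\{j_i,\vnum_Q(F_i)\}-j_i\ge0.
\]
The image of $Y$ in $\ov G/K$ has trivial stabilizer, and hence so does the image of each $\Sigma_{j_i}(F_i)$. Both parts of Lemma~\ref{lem:kneser}, applied in $\ov G/K$, give $d-1\ge e_1+e_2+1$. Let $\rho_i$ be the number of cosets $Q$ with $\vnum_Q(F_i)>j_i$. Then
\begin{equation}\label{eq:e}
 e_1+e_2\le d-2,\qquad e_i\ge(\rho_i-1)j_i.
\end{equation}

\stepheading{The stabilizer has order at least $t$}
Suppose that $q<t$. We claim that $\vnum_Q(F_i)\le j_i+q-1$ for every coset $Q$. Let $a$ be a most frequent term of $S$ with image in $Q$, and put $v=\vnum_a(S)$. If there is no such term or $v=1$, the claim is clear. If $v>q$, then \eqref{eq:local} with $\ell=q$ shows that at most $q-1$ terms different from $a$ have image in $Q$. If $2\le v\le q$, use \eqref{eq:local} with $\ell=v-1$, together with
\[
 \vnum_{\ov x}(F_i)\le\lceil\vnum_x(S)/2\rceil\le\min\{\vnum_x(S),v-1\}\qquad(\ov x\in Q).
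\]
Since $\vnum_{\ov a}(F_i)\le j_i$, the claim follows in both cases.

Consequently $e_i\ge|F_i|-j_i-\rho_i(q-1)$. As $|F|-j_1-j_2\ge n-1$, \eqref{eq:e} gives
\[
 (\rho_1+\rho_2)(q-1)\ge n-d+1=d(q-1)+1.
\]
So $\rho_1+\rho_2\ge d+1$. Then $e_1+e_2\ge\rho_1+\rho_2-2\ge d-1$, contrary to \eqref{eq:e}. Therefore $q\ge t$.

\stepheading{Concentration in one coset}
We now have
\begin{equation}\label{eq:j-large}
 j_i\ge\frac{n-2t}2\ge\frac{q(d-2)}2\ge d-2.
\end{equation}
If $\rho_i=0$, then $e_i=|F_i|-j_i\ge k-j_1\ge n/2-1\ge d-1$, which is impossible. If $\rho_i\ge2$, then \eqref{eq:e} and \eqref{eq:j-large} give $e_i=j_i=d-2$, $q=2$ and $e_{i'}=0$, where $i'=3-i$. Then $F_{i'}$ lies in a single coset, which has two elements, so $|F_{i'}|\le2j_{i'}$. But $|F_{i'}|-2j_{i'}=k-j_1-j_2\ge t-1>0$.

Hence $\rho_1=\rho_2=1$. So $F_i$ has exactly $e_i$ terms outside some coset $Q_i$. If $Q_1\ne Q_2$, then
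\[
 n-t-e_1\le\vnum_{Q_1}(F_1)\le\vnum_{Q_1}(F_2)+q\le e_2+q.
\]
This gives $(q-1)(d-2)+(q-t)\le0$. So $d=2$ and $n=2t$, contrary to $n-2t+1\ge h\ge3$.

Thus one coset $Q$ contains all but at most $d-2$ terms of $F$. It contains more than $j_1$ terms of $F_1$, and by \eqref{eq:j-large} it contains at least $|F_2|-j_2$ terms of $F_2$. So $Y$ contains a sum of $k$ elements of $Q$, and hence the whole coset of $K$ through this sum. If $\ov z\in Q$, that coset contains $k\ov z=-t\ov z$, contrary to \eqref{eq:no-completion}. Therefore $\ov z\notin Q$.

\stepheading{The centre outside the coset}
Since the relation is strict, $\ov z$ occurs in $F$. Hence $d\ge3$ and $\vnum_z(S)\le t+d-2$. Put $N=\vnum_Q(\ov S)$. By Proposition~\ref{prop:coset}, $2n-2t-d+2\le N\le n+2q-2$. Comparing the outer terms gives
\begin{equation}\label{eq:outside}
 (d-2)(q-1)\le2(t-1).
\end{equation}
In particular $d\le4$, since $q\ge t$.

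Suppose that equality holds in \eqref{eq:outside}. By Proposition~\ref{prop:coset}, the terms with image in $Q$ take only two values $a,a'$. So $2n-2t-d+2=N\le2h\le2n-4t+2$, and $2t\le d$. It follows that $t=q=2$, $d=4$, $n=8$, $N=10$ and $h=5$. Then $(a,(a')^2)$ is a strict relation of length two with $\vnum_a(S)=5>\vnum_z(S)$. This contradicts the choice of $(z,B)$.

So \eqref{eq:outside} is strict, which gives $d=3$ and $q\le2t-2$. Now
\[
 N\ge2n-2t-1\ge4q-1,\qquad N-2h\ge2t-3\ge t-1.
\]
Let $a$ be a most frequent term with image in $Q$, and put $v=\vnum_a(S)\ge2$. If $v\le t$, then \eqref{eq:local} with $\ell=v-1$ gives $N-v\le2(q-1)$, contrary to $N\ge4q-1$. So \eqref{eq:local} applies with $\ell=t-1$. If a second value with image in $Q$ has multiplicity at least $t-1$, then it contributes $t-1$ to the left side. The remaining terms, of which there are at least $N-2h$, contribute at least $t-1$ more. If there is no such value, the left side equals $N-v\ge h+t-1\ge2t-2$. In either case $q-1\ge2t-2$, a contradiction.
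\end{proof}

\section{Excluding the remaining multiplicities}

We need one sumset estimate for three frequent values and a fourth value. For a set $A$, we write $lA$ for the sumset of $l$ copies of $A$.

\begin{lemma}\label{lem:triangle}
Let $a_1,a_2,a_3,y$ be distinct elements of an abelian group, let $A=\{a_1,a_2,a_3\}$, and let $\tau\ge2$. Suppose that, for $i\in[1,3]$ and $l\in[1,\tau]$, the element $la_i$ is not a sum of $l$ elements of $(A\cup\{y\})\setminus\{a_i\}$ in which $y$ occurs at most once. Then
\[
 \bigl|(\tau-1)A+(A\cup\{y\})\bigr|\ge\binom{\tau+2}2+\tau.
\]
\end{lemma}

\begin{proof}
For $v\in\Z^3$, put $\varphi(v)=v_1a_1+v_2a_2+v_3a_3$. Let $\Delta_l$ be the set of nonnegative vectors with coordinate sum $l$. A nonzero vector with coordinate sum zero has exactly one positive coordinate or exactly one negative coordinate. So the hypothesis gives
\begin{equation}\label{eq:no-short}
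 \varphi(v)\ne0\qquad\text{if } v\ne0,\quad v_1+v_2+v_3=0,\quad \max|v_i|\le\tau.
\end{equation}
In particular, $\varphi$ is injective on $\Delta_\tau$ and on $\Delta_{\tau-1}$. Call $w\in\Delta_{\tau-1}$ \emph{old} if $y+\varphi(w)=\varphi(w')$ for some $w'\in\Delta_\tau$. Since $|\Delta_\tau|=\binom{\tau+2}2$ and $|\Delta_{\tau-1}|=\binom\tau2+\tau$, it suffices to show that at most $\binom\tau2$ vectors are old.

For such $w,w'$, the vector $v=w'-w$ has coordinate sum $1$ and satisfies $\varphi(v)=y$. By the hypothesis, it does not have exactly one positive coordinate. So it has two positive coordinates and one negative coordinate $v_i$. The positive coordinates are at most $|v_i|$, and $|v_i|\le w_i\le\tau-1$. Let $\lambda_i$ be the least value of $|v_i|$ over all the vectors $v$ arising in this way with $v_i<0$. Put $\lambda_i=\tau$ if there is none, and set $x_i=\tau-\lambda_i$. Every old vector has $w_i\ge\lambda_i$ for some $i$, so there are at most $\sum_i\binom{x_i+1}2$ old vectors.

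Let $i\ne j$. If $x_i,x_j\ge1$, then the difference of two vectors attaining $\lambda_i$ and $\lambda_j$ is nonzero and lies in the kernel of $\varphi$. Its coordinates have absolute value at most $\lambda_i+\lambda_j$. So $\lambda_i+\lambda_j\ge\tau+1$ by \eqref{eq:no-short}, that is, $x_i+x_j\le\tau-1$. This inequality also holds if $x_i$ or $x_j$ is zero. With the numbering $x_1\ge x_2\ge x_3$, we obtain
\[
 \sum_i\binom{x_i+1}2\le\binom{x_1+1}2+\binom{x_2+1}2+x_1x_2=\binom{x_1+x_2+1}2\le\binom\tau2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:reduced}
If $S$ satisfies \eqref{eq:standing} and is reduced, then $\height(S)=n-1$.
\end{theorem}

\begin{proof}
Suppose that $m\ge2$. Translate so that $S=0^hR$, where $|R|=n+m$. Choose a shortest nonempty $B\mid R$ with $\sigma(B)\in H$, and put $r=|B|\ge2$. By \eqref{eq:scherk} with $\ell=h$, we have $r\le h$. So $(0,B)$ is a relation.

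Suppose that $r\ge m$, and let $R'\mid R$ have length $n+1$. Every $n$-term subsequence of $0^{n-1}R'$ with sum in $H$ uses at least $m$ terms of $R'$, so it is a subsequence of $S$. Thus $0^{n-1}R'$ satisfies \eqref{eq:standing}. Proposition~\ref{prop:base} and Lemma~\ref{lem:forms} give $\sigma(R')\in H$. As this holds for every $R'$ and $|R|\ge n+2$, all terms of $\ov R$ are equal, which is impossible. Hence
\[
 2\le r\le m-1.
\]

\caseheading{1}{$n\ge2m+r-2$}
By \eqref{eq:no-completion}, $\ov{RB^{-1}}$ has no zero-sum subsequence with length in $[m,n-r]$, since such a subsequence could be padded with zeros to length $n-r$. Let $W\mid RB^{-1}$ be a longest subsequence, possibly empty, with $\sigma(W)\in H$ and $|W|<m$. If $\ov{R(BW)^{-1}}$ had a zero-sum subsequence with length in $[1,m-1]$, then adjoining it to $\ov W$ would give one with length in $[m,2m-2]\subseteq[m,n-r]$. So $\ov{R(BW)^{-1}}$ has no zero-sum subsequence with length in $[1,n-r]$.

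Choose $V\mid R(BW)^{-1}$ with $|V|=n-r+1$. Since $n\ge3r$, Lemma~\ref{lem:sc} applies to $\ov V$. Its coefficients satisfy
\[
 \sum(s_i-1)\le r-1\le m-2.
\]
At least $n-2r+2>m$ of them equal $1$. Let $g$ be the corresponding value, so that $h\ge\vnum_g(S)>m$. As $|V|\ge h+2$, at least two coefficients exceed $1$. So $V$ has a term $w$ with a coefficient $s$ such that $2\le s\le m/2$. Then $(g,w0^{s-1})$ is a strict relation of length $s$, contrary to Lemma~\ref{lem:long}.

\caseheading{2}{$n\le2m+r-3$}
Let $h=v_1\ge v_2\ge\cdots$ be the multiplicities of $S$. By \eqref{eq:scherk},
\begin{equation}\label{eq:girth}
 \sum_{i\ge2}\min\{v_i,r-1\}\le n-1.
\end{equation}
If $v_3<r$, this reads $n+m-v_2+\min\{v_2,r-1\}\le n-1$. Then $h\ge v_2\ge m+r$ and $n\ge2m+r$, which is false. So $v_3\ge r$.

\caseheading{2.1}{$r=h$}
Here \eqref{eq:girth} gives $(n+m)(h-1)/h\le n-1$, which simplifies to $h\le2$. Thus $\ov S=P^2$, where $P$ contains each element of $\ov G$ once, and $n=m+2\ge5$. Put $\theta=\sigma(P)$, so that $2\theta=0$. If $\theta\ne0$, set $\gamma=\theta$, and obtain $Z$ from $P$ by replacing $\theta$ by $0$. If $\theta=0$, choose $\gamma\ne0$ and $\delta\notin\{0,\gamma,-\gamma,-2\gamma\}$. Obtain $Z$ from $P$ by replacing the two terms $\gamma,\delta$ by $0,\gamma+\delta$. In both cases $Z$ is a zero-sum subsequence of $\ov S$ of length $n$ that contains $0^2$, and $\gamma(-\gamma)\mid\ov SZ^{-1}$. This contradicts \eqref{eq:no-completion} for a relation of length two with centre $0$.

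\caseheading{2.2}{$r<h$}
Now $(0,B)$ is strict. Let $t\le r$ be the least length of a strict relation. Lemma~\ref{lem:long} gives $m\le2t-2$. Hence
\begin{equation}\label{eq:upper}
 t\ge3,\qquad n\le4t+r-7.
\end{equation}
Let $A\subseteq\ov G$ consist of the images of three most frequent values, one of them being $0$. The number of terms with image outside $A$ is at least
\[
 2n-3h=3m-n\ge m+3-r\ge4.
\]
Let $y$ be one of these terms. Since $v_3\ge r\ge t$, the minimality of $t$ shows that Lemma~\ref{lem:triangle} applies to $A$ and $\ov y$ with $\tau=t-1$. So the set $X=(t-2)A+(A\cup\{\ov y\})$ has at least $\binom{t+1}2+t-1$ elements. As $\ov R$ has no nonempty zero-sum subsequence shorter than $r$, we may add $r-t$ further copies of $A$ to $X$ and apply Lemma~\ref{lem:scherk} at each step. This gives
\[
 n\ge|X|+2(r-t)\ge\binom{t+1}2+t-1+2(r-t).
\]
Comparison with \eqref{eq:upper} yields $\frac12(t-3)(t-4)+(r-t)\le0$. Therefore $r=t\in\{3,4\}$, $n=5t-7$ and $X=\ov G$.

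Let $t=3$ and $n=8$. If $v_4\le2$, the left side of \eqref{eq:girth} is at least $2+2+4>7$. So we may choose $y$ with multiplicity at least three. Since $2\ov y\in X$ and $\ov y\notin A$, we have $2\ov y\in A+A$. This is a strict relation of length two, a contradiction.

Let $t=4$ and $n=13$. There is no relation of length at most three whose centre has image in $A$. So, for distinct $a,a'\in A$, neither $2a-a'$ nor $3a-2a'$ occurs in $\ov S$. Identify $\ov G$ with $\Z/13\Z$ by an affine map, so that $A=\{0,1,x\}$. The condition just stated excludes
\[
 x\in\{2,3,-1,-2,\tfrac12,\tfrac13,-\tfrac12,\tfrac32,\tfrac23\}=\{2,3,12,11,7,9,6,8,5\}.
\]
Thus $x\in\{4,10\}$, and after the reflection $x\mapsto1-x$ we may take $A=\{0,1,4\}$. The elements $2a-a'$ and $3a-2a'$ are now $2,3,5,7,8,9,10,11,12$. So all terms of $\ov S$ outside $A$ equal $6$, and there are at least four of them. Then $6+6+1=3\cdot0$ gives a relation of length three whose centre has image in $A$, a contradiction.
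\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency is Lemma~\ref{lem:forms}. For necessity we use induction on $n$, so the results of the preceding sections are available. Let $S$ be exceptional.

\caseheading{1}{$|S|=2n$}
By Proposition~\ref{prop:collision}, we may assume \eqref{eq:standing}. By Lemma~\ref{lem:compression}, finitely many compressions lead from $S$ to a reduced sequence. That sequence has form (ii), (iii) or (iv), by Theorem~\ref{thm:reduced} and Proposition~\ref{prop:base}. It therefore suffices to show that if a compression $S'=SB^{-1}z^t$ has one of these three forms, then so does $S$.

If $\height(S)=n-1$, this follows from Proposition~\ref{prop:base}. Otherwise $z$ is the only value that can have multiplicity $n-1$ in $S'$. So $S'$ has form (iv), say
\[
 S'=a^i(a+u)^{n-i}b^j(b+u)^{n-j}.
\]
By symmetry we may assume that $z=a$ and $j\ge2$. Then $S$ contains $a$, $a+u$ and $b^j(b+u)^{n-j}$. Starting from $S$, compress $(b+u)^2$ to $b^2$ as long as possible. The result $S''$ satisfies \eqref{eq:standing}, so $\vnum_b(S'')\le n-1$. If $B$ contained $b$ or $b+u$, we would get $\vnum_b(S'')\ge n$. So $B$ contains neither, $\vnum_b(S'')=n-1$, and $S''$ has the same support as $S$. By Proposition~\ref{prop:base}, this support has at most four elements, so it is $\{a,a+u,b,b+u\}$. Hence $B=(a+u)^t$, and $t$ is even because $\sigma(B)=ta$. Thus $S$ has form (iv).

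\caseheading{2}{$|S|>2n$}
We may assume that $|S|=2n+1$. By Case~1 and Lemma~\ref{lem:forms}, we have $\sigma(S)-w=2c$ for every term $w$. So all terms are equal, contrary to $\height(S)\le n-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:direct}]
For the upper bounds, apply Theorem~\ref{thm:main} with $H=nG$ and $c=0$, where $G=\Z/n^2\Z$ or $G=\Z/pn\Z$. For the lower bounds, consider the $2n$ integers
\[
 1^{n-1}\,(1-n)\,2^{n-1}\,(2-2n).
\]
This sequence has form (i) with $G=\Z$, $H=n\Z$ and $c=0$. So every $n$-term sum divisible by $n$ equals $0$. No term is divisible by $n$ when $n\ge3$, and all terms are coprime to $n$ when $n$ is odd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shorter}]
Put $w=2c-\sigma(S)$. Every repeated value of $Sw$ occurs in $S$, so $Sw$ satisfies (E2). An $n$-term subsequence of $Sw$ that uses the new term has its complement in $S$, and the two sums add up to $2c$. Hence $S$ satisfies (E1) if and only if $Sw$ does. Now apply Theorem~\ref{thm:main}.
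\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two-lengths}]
Let $G=\Z/n^2\Z$, $H=nG$ and $c=0$, and let $S$ be a sequence of length $2n-1$ over $G\setminus H$. Then $ng\ne0$ for every term $g$. We may assume that $S$ is exceptional, and it suffices to find two distinct elements of $\Sigma_{n+1}(S)\cap H$. By Corollary~\ref{cor:shorter}, $S$ is obtained from form (i), (ii) or (iii) by deleting one term.

We use the following observation. If $\alpha,\beta\in\ov G$ are nonzero and $\beta\in\langle\alpha-\beta\rangle$, then
\begin{equation}\label{eq:j}
 j\alpha+(n+1-j)\beta=0\qquad\text{for some }j\in[2,\ord(\alpha-\beta)-1].
\end{equation}
Indeed, the left side is $j(\alpha-\beta)+\beta$, which does not vanish for $j=0$ or $j=1$.

\caseheading{1}{Form \textup{(i)}}
We may assume that the deleted term belongs to $B$. Take $j$ from \eqref{eq:j}. Any $j$ terms of $A$ and any $n+1-j$ remaining terms of $B$ have total sum in $H$. The terms of $A$ are not all equal and $j<n$, so we obtain two distinct sums.

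\caseheading{2}{Form \textup{(ii)}}
By \eqref{eq:j}, there is $j\in[2,n-1]$ with $s=ja+(n+1-j)b\in H$. If $x$ is a term of $S$, then $\ov x\ne0$, so there is $l\in[1,n-1]$ such that $xa^lb^{n-l}$ has sum in $H$. This sum is $(l-i)a+(1+i-l)b$, where $l-i\in\{j,j-n\}$. It therefore equals $s-nb$ or $s-na$. The same holds for $y$. If the deleted term is $x$ or $y$, such a sum and $s$ are the required two elements.

By symmetry it remains to treat $S=a^{n-2}b^{n-1}xy$. The subsequence $xya^{j-1}b^{n-j}$ has sum $s-na-nb$. So we are done unless $l=n-1$ for both $x$ and $y$. In that case $\ov x=\ov y=\ov a-\ov b$, which gives $i=(n-1)/2$ and $j=l-i\le n-2$. Then $s\in\Sigma_{n+1}(S)$. Moreover $s\ne s-na-nb$, since $\ov a+\ov b=\ov x+\ov y=2(\ov a-\ov b)\ne0$.

\caseheading{3}{Form \textup{(iii)}}
Put $K=\langle\ov a-\ov b\rangle$, and note that $\frac n2(a-b)=na\ne0$. Suppose first that $\ov b\in K$. By \eqref{eq:j}, there is $j\in[2,n/2-1]$ such that $a^jb^{n+1-j}$ and $a^{j+n/2}b^{n/2+1-j}$ have sums in $H$. These sums differ by $na$. Both belong to $\Sigma_{n+1}(S)$, because $ab$ may be replaced by $xy$ if the deleted term is $a$ or $b$.

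Suppose that $\ov b\notin K$, so that $\ov x,\ov y\in K$. If $x$ is a term of $S$, there is $l\in[1,n/2-1]$ such that $xa^lb^{n-l}$ and $xa^{l+n/2}b^{n/2-l}$ have sums in $H$, and these differ by $na$. The same holds for $y$. So we are done unless, up to symmetry, $S=a^{n-2}b^{n-1}xy$ and $l=n/2-1$ for both $x$ and $y$. In that case $xa^lb^{n-l}$ and $ya^lb^{n-l}$ are subsequences of $S$ with sums in $H$. These sums are distinct, since $x=y$ would give $nx=\frac n2(a+b)=0$.
\end{proof}

\end{document}
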